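\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}[2]{\langle #1,\,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Kummer Congruences for Generalized Euler Numbers]{Sharp Kummer Congruences for Generalized Euler Numbers of Prime Power Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gessel's conjecture on the exact power of 2 in the Kummer congruences associated with generalized Euler numbers of order $2^r$, including its exceptional case. We deduce Frobenius's congruence for these numbers, and we find the best possible growth rate of the exponent for every odd prime power order.
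\end{abstract}
\maketitle

\section{Introduction}
In 1910 Frobenius \cite{frobenius} showed that the $n$th differences of the Euler numbers $E_0,E_2,E_4,\dots$ contain exactly as many factors of 2 as $2^nn!$ does. The differences become much more divisible when the generating function $\sech x$ is multiplied by $x$. By an umbral version of the method of Frobenius and Carlitz \cite{carlitz}, Gessel \cite[Theorem 9.2]{gessel} proved that for $n>1$ the exponent of 2 in every $n$th difference of the sequence $(2j+1)E_{2j}$ is $3n$ if $n$ is odd and $3n-1$ if $n$ is even. A special case is the divisibility property of the median Genocchi numbers found by Barsky \cite{barsky}.

The goal of this article is to extend Gessel's theorem to generalized Euler numbers. Those of order $N$ are defined by
\[
\sum_{j=0}^\infty e^{(N)}_j\frac{x^{Nj}}{(Nj)!}=\frac1{C_N(x)},
\qquad\text{where}\quad C_N(x)=\sum_{j=0}^\infty\frac{x^{Nj}}{(Nj)!}.
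\]
Throughout, $N>1$ is a power of a prime $p$, and $m=N-N/p$. We set
\begin{equation}\label{e:F}
F(x)=\frac{x^m/m!}{C_N(x)}=\sum_{j=0}^\infty f_j\frac{x^{Nj+m}}{(Nj+m)!},
\qquad\text{so that}\quad f_j=\binom{Nj+m}{m}e^{(N)}_j,
\end{equation}
and we write $\Delta^nf_j=\sum_k(-1)^{n-k}\binom nkf_{j+k}$. For $N=2$ we have $F(x)=x\sech x$.

At the end of section 9 of \cite{gessel}, Gessel conjectured that for $m=2^t$, $N=2m$, and $t\ge1$, the exponent of 2 in $\Delta^nf_j$ is 0 for $n=0$, is 4 for $n=1$, and is
\[\floor{7n/2}-1\]
for $n\ge2$, with one family of exceptions. When $t=1$ and $n=6,10,14,\dots$, the conjectured exponent is $7n/2+2+\rho_2(j+\vartheta_n)$, where $\rho_2$ is the 2-adic valuation and $\vartheta_n$ is a 2-adic integer. We prove the whole conjecture (Theorem \ref{T:main}). We also prove an analogue for every odd prime $p$ (Theorem \ref{T:odd}), in which the place of $7/2$ is taken by $(p+1)/(p-1)$. This number is best possible, although for odd $p$ we do not find the exact exponent for each $n$.

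Generalized Euler numbers were introduced by Lehmer \cite{lehmer} for $N=3$ and by Leeming and MacLeod \cite{lm} in general, and many congruences for them were proved by Gessel \cite{geneul}. Recently Nishibuchi \cite{nish1} proved periodicity congruences for odd prime orders and for orders 4 and 6, settling a conjecture of Komatsu and Liu \cite{kl}. In \cite{nish2} he studied periodicity and $p$-adic interpolation more generally, by writing a generating function as a sum of exponentials multiplied by series with highly divisible coefficients. Our proofs use finer decompositions of a similar kind, which we obtain by multiplying $C_N$ by suitable conjugates.

Section \ref{s:umbral} fixes the notation. Sections \ref{s:eight} and \ref{s:four} treat the differences at $j=0$, for $N=8,16,32,\dots$ and for $N=4$ respectively. In section \ref{s:kummer} we complete the proof of the conjecture and derive Frobenius's congruence for generalized Euler numbers. Section \ref{s:odd}, which depends only on section \ref{s:umbral}, deals with odd primes.

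\section{Umbrae and binomial coefficients}
\label{s:umbral}
Since many umbrae will occur, we name each evaluation functional by its generating function. If $G(x)=\sum_nG_nx^n/n!$ and $\phi(z)$ is a polynomial, then $\ev G\phi$ is the result of replacing each $z^n$ in $\phi$ with $G_n$. Thus
\begin{equation}\label{e:rules}
\ev{G(\lambda x)}{\phi(z)}=\ev G{\phi(\lambda z)}
\quad\text{and}\quad
\ev{e^{\lambda x}G}{\phi(z)}=\ev G{\phi(z+\lambda)}.
\end{equation}
We always write $q=N/p$ and $P(x)=C_q(x)$. If $\phi$ is a polynomial in $z^q$ then
\begin{equation}\label{e:taylor}
\Bigl\langle P(\lambda x)\frac{x^{qs}}{(qs)!},\,\phi\Bigr\rangle=[h^{qs}]\,\phi(\lambda+h),
\end{equation}
since for $\phi=z^{ql}$ both sides are $\binom{ql}{qs}\lambda^{q(l-s)}$.

We denote by $\rho$ the valuation on $\C_p$ with $\rho(p)=1$, and by $\sigma(k)$ the sum of the digits of $k$ in base $p$. Recall that $\rho(k!)=(k-\sigma(k))/(p-1)$, and that $\rho\binom{p^a}k=a-\rho(k)$ for $1\le k\le p^a$. We shall use the following theorem of Weisman \cite{weisman}; another proof is given by Sun and Wan \cite{sw}.

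\begin{lemma}\label{L:weisman}
If $q>1$ is a power of $p$ and $n\ge0$, then
\[\rho\biggl(\sum_{l}(-1)^{ql}\binom n{ql}\biggr)\ge\left\lfloor\frac{n-q/p}{q-q/p}\right\rfloor.\]
\end{lemma}

We also need a simple case of a well-known congruence for binomial coefficients.

\begin{lemma}\label{L:binom}
If $b\ge2$ is a power of $2$ and $a\ge1$, then $\binom{ab}b\equiv\binom{2a}2\pmod{32}$.
\end{lemma}
\begin{proof}
Let $b\ge4$. In the product $\binom{ab}b=\prod_{l=1}^b((a-1)b+l)/l$, the even values of $l$ contribute $\binom{ab/2}{b/2}$. For odd $l$, the factors for $l$ and $b-l$ have product $1+a(a-1)b^2/(l(b-l))\equiv1\pmod{32}$. The lemma follows by induction.
\end{proof}

In sections \ref{s:eight} through \ref{s:kummer} we take $p=2$ and write
\[\phi_n(z)=z^m(z^N-1)^n,\qquad c_n=\Delta^nf_0=\ev F{\phi_n}.\]
Then $c_0=1$ and $c_1=-1-\binom{3m}m$, so for $N\ge4$ Lemma \ref{L:binom} gives
\begin{equation}\label{e:c01}
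\rho(c_0)=0,\qquad\rho(c_1)=4.
\end{equation}

\section{Generalized Euler numbers of orders $8,16,32,\dots$}
\label{s:eight}
In this section $N=4r$ and $m=2r$, where $r\ge2$ is a power of 2. Here it is useful to split $C_N$ into four pieces rather than two, so \emph{in this section only} we depart from the convention $q=N/p$ and take $q=r=N/4$, again with $P=C_q$. Formula \eqref{e:taylor} holds for any $q$.

All our series will be power series in $T=2x^q/q!$. We have
\begin{equation}\label{e:tau}
T^k=\tau_k\frac{x^{qk}}{(qk)!},\qquad\text{where}\quad
\tau_k=\frac{2^k(qk)!}{q!^k}\quad\text{and}\quad\rho(\tau_k)=2k-\sigma(k).
\end{equation}
The coefficients of $P$ as a series in $T$ have large denominators, but those of its square do not.

\begin{lemma}\label{L:Q}
The series $Q=P^2$ lies in $\Z_2[[T]]$. Modulo $2$, its odd part is $T$, and $Q\equiv1+T+T^2\pmod{2,\,T^4}$.
\end{lemma}
\begin{proof}
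The coefficient of $T^k$ is $\tau_k^{-1}\sum_l\binom{qk}{ql}$. By Lemma \ref{L:weisman} the sum is divisible by $2^{2k-1}$ for $k\ge1$. So the coefficient has valuation at least $\sigma(k)-1$, which is positive for odd $k\ge3$. The coefficient of $T$ is 1. That of $T^2$ is $\bigl(2+\binom{2q}q\bigr)/\tau_2$, which is odd by Lemma \ref{L:binom}.
\end{proof}

For a series $G$ in $T$, let $G_{[k]}$ be the result of replacing $T$ with $i^kT$, where $i^2=-1$. This is the same as replacing $x$ with $\zeta^kx$, where $\zeta^q=i$. Then $4C_N=\sum_{k=0}^3P_{[k]}$. The next lemma expresses the reciprocal of this sum in terms of $Q$.

\begin{lemma}\label{L:decomp}
There are series $A=\sum a_kT^k$ and $B=\sum b_kT^k$ in $\Z_2[[T]]$, and a series $\Pi=\sum\pi_lT^{4l}$ with $\rho(\pi_l)=\sigma(l)-2l$, such that
\begin{equation}\label{e:decomp}
\frac{T^2}{C_N}=\sum_{k=0}^3(-1)^k\bigl(P(A+\Pi B)\bigr)_{[k]}
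\end{equation}
and
\[A\equiv1+T+T^2,\qquad B\equiv1+T+T^3\pmod{2,\,T^4}.\]
\end{lemma}
\begin{proof}
Let $\Pi=P_{[0]}P_{[1]}P_{[2]}P_{[3]}$. Then $\Pi^2=\prod_kQ_{[k]}$ lies in $\Z_2[[T^4]]$. It is congruent to $Q^4$ modulo $1+i$, and hence modulo 2. So $\Pi^2=1+T^4V$, where $V$ is a unit of $\Z_2[[T^4]]$, and $\Pi=\sum_l\binom{1/2}lT^{4l}V^l$. The valuation $\rho\binom{1/2}l=-l-\rho(l!)=\sigma(l)-2l$ is strictly decreasing in $l$, so it is equal to $\rho(\pi_l)$.

Write $Q=R_0+R_1+R_2+R_3$, where $R_j$ consists of the terms in which the exponent of $T$ is congruent to $j$ modulo 4. Define
\begin{gather*}
\kappa=R_0^2-R_2^2-2R_1R_3,\qquad D=\Pi^2-\kappa^2,\\
M=Q^2-2R_0Q+\kappa=R_1^2+R_3^2+2R_2(R_1+R_3).
\end{gather*}
Then $\kappa$ and $D$ are series in $T^4$, $D$ is divisible by $T^4$, and $M$ is divisible by $T^2$. Since $R_1+R_3\equiv T\pmod2$, we have
\[\kappa\equiv Q^2+T^2,\qquad D\equiv T^4,\qquad M\equiv T^2\pmod 2.\]
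In particular $D/T^4$ is a unit of $\Z_2[[T]]$. Therefore
\[A=\frac{T^2(\kappa M+D)}{QD}\qquad\text{and}\qquad B=\frac{T^2M}{QD}\]
lie in $\Z_2[[T]]$, with $A\equiv Q$ and $B\equiv1/Q\pmod2$. By Lemma \ref{L:Q}, they satisfy the stated congruences.

It remains to prove \eqref{e:decomp}. Newton's identity for the fourth power sum of $y_0,y_1,y_2,y_3$ may be rearranged as
\[
\Bigl(\sum_ky_k\Bigr)\sum_k\Bigl(2y_k^3-Sy_k+\frac{2y_0y_1y_2y_3}{y_k}\Bigr)
=2\sum_ky_k^4-S^2+8y_0y_1y_2y_3,
\]
where $S=\sum_ky_k^2$. Take $y_k=P_{[k]}$. Then $S=4R_0$ and $\sum_ky_k^4=4(R_0^2+R_2^2+2R_1R_3)$, so
\[C_N\sum_k\bigl(P(Q-2R_0+\Pi/Q)\bigr)_{[k]}=\Pi-\kappa.\]
We multiply by $T^2(\Pi+\kappa)/(C_ND)$ and use
\[(\Pi+\kappa)(Q-2R_0+\Pi/Q)=(\kappa M+D+\Pi M)/Q.\]
Since $(T^2)_{[k]}=(-1)^kT^2$, the result is \eqref{e:decomp}.
\end{proof}

By \eqref{e:taylor} and \eqref{e:tau}, $\ev{PT^s}{\phi_n}=\tau_sw(n,s)$, where
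\[w(n,s)=[h^{qs}]\,(1+h)^m\bigl((1+h)^N-1\bigr)^n.\]
In the next lemma a binomial coefficient with negative lower index is 0.

\begin{lemma}\label{L:w}
The numbers $2^{s-3n}w(n,s)$ and $2^{2s-4n}w(n,s)$ are integers, and
\[2^{s-3n}w(n,s)\equiv\binom n{s-n},\qquad
2^{2s-4n}w(n,s)\equiv\binom n{2n-2s}\pmod2.\]
\end{lemma}
\begin{proof}
Set $h=2^{d/q}y$, where $d$ is 1 or 2, and work modulo the maximal ideal of $\Z_2[2^{1/q}]$. Then $(1+h)^m\equiv1$. For $1\le k\le N$ write $k=2^aqk'$, where $k'$ is odd and $a\le2$ may be negative. The coefficient of $y^k$ in $(1+h)^N$ has valuation $2-a+2^adk'$. For $d=1$ the least value is 3, attained only at $k=q$ and $k=2q$. For $d=2$ it is 4, attained only at $k=q/2$ and $k=q$. Thus
\[8^{-n}\phi_n(1+2^{1/q}y)\equiv(y^q+y^{2q})^n,\qquad
16^{-n}\phi_n(1+2^{2/q}y)\equiv(y^{q/2}+y^q)^n.\]
Now take the coefficient of $y^{qs}$ in each.
\end{proof}

\begin{theorem}\label{T:eight}
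If $N\ge8$ is a power of $2$ and $n\ge2$, then $\rho(c_n)=\floor{7n/2}-1$.
\end{theorem}
\begin{proof}
We have $F=T^2/(\tau_2C_N)$, and $\ev{G_{[k]}}{\phi_n}=(-1)^k\ev G{\phi_n}$ by \eqref{e:rules}. So Lemma \ref{L:decomp} gives
\begin{equation}\label{e:twosums}
\frac{\tau_2}4c_n=\sum_sa_s\tau_sw(n,s)+\sum_{k,l}b_k\pi_l\tau_{4l+k}w(n,4l+k).
\end{equation}
Both sums are finite. Since $\rho(\tau_2/4)=1$, we must show that the right side has valuation $\floor{7n/2}$.

First we show that the first sum has valuation greater than $7n/2$. By Lemma \ref{L:w}, its $s$th term has valuation at least
\[\rho(a_s)+\max\bigl(3n+\rho(s!),\ 4n-\sigma(s)\bigr).\]
Suppose that $n\ge3$. If $s>n$ then $\rho(s!)\ge\floor{s/2}+1>n/2$. If $4\le s\le n$ then $\sigma(s)<s/2\le n/2$. If $s\le3$ then $\sigma(s)-\rho(a_s)\le1<n/2$, because $a_3$ is even. So every term has valuation greater than $7n/2$. Now suppose that $n=2$. The same bound shows that the terms with $s\ne1,2$ are divisible by $2^8$. Since $a_1$ and $a_2$ are odd, the second congruence of Lemma \ref{L:w} shows that the other two terms both have valuation exactly 7, so their sum is also divisible by $2^8$.

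Next consider the second sum, and write $s=4l+k$. Since $\sigma(s)\le\sigma(l)+\sigma(k)$, we have
\[\rho(\pi_l\tau_s)\ge\tfrac32s+\tfrac12k-\sigma(k),\]
with equality for $k\le3$. By Lemma \ref{L:w},
\begin{equation}\label{e:w}
\rho\bigl(w(n,s)\bigr)\ge\tfrac72n-\tfrac32s+\tfrac12|n-s|.
\end{equation}
Equality holds in \eqref{e:w} for $s=n$. It holds for $s=n+1$ if and only if $n$ is odd, and for $s=n-1$ if and only if $\binom n2$ is odd. Thus the term indexed by $k$ and $l$ has valuation at least
\[\tfrac72n+\bigl(\tfrac12k-\sigma(k)+\rho(b_k)\bigr)+\tfrac12|n-s|.\]
The quantity in parentheses is 0 for $k=0$ and $-\frac12$ for $k=1,3$. It is positive for all other $k$, because $b_2$ is even. So a term can have valuation at most $7n/2$ only if $k=0$ and $s=n$, or if $k\in\{1,3\}$ and $|n-s|\le1$. The conditions for equality now show that there is exactly one such term:
\begin{enumerate}
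\item[(i)] for $n$ odd, the one with $k\le3$ and $s=n$, of valuation $(7n-1)/2$;
\item[(ii)] for $n\equiv0\pmod4$, the one with $k=0$ and $s=n$, of valuation $7n/2$;
\item[(iii)] for $n\equiv2\pmod4$, the one with $k=1$ and $s=n-1$, of valuation $7n/2$.
\end{enumerate}
In each case the right side of \eqref{e:twosums} has valuation $\floor{7n/2}$.
\end{proof}

For example, when $N=8$ the numbers $f_j$ begin $1$, $-495$, $62350305$, and $c_2=2^6\cdot974239$.

\section{Generalized Euler numbers of order 4}
\label{s:four}
Lemma \ref{L:Q} fails for $N=4$, since $Q$ would be $e^T$. In its place we have a duplication formula, which we use much as the Bernoulli numbers are used in \cite[section 9]{gessel}. Let
\[C(x)=C_4(x)=\tfrac12(\cosh x+\cos x),\qquad S(x)=\tfrac12(\cosh x-\cos x),\]
and define numbers $h_l$ by
\[H(x)=\frac{x^2/2}{S(x)}=\sum_{l=0}^\infty h_l\frac{x^{4l}}{(4l)!}.\]

\begin{lemma}\label{L:four}
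We have $h_l\equiv1\pmod{16}$ in $\Z_2$ for all $l$, and
\begin{equation}\label{e:J}
c_n=\tfrac14\bigl(J(3)+J(-1)\bigr)+\tfrac12\re J(1+2i),
\end{equation}
where $J(z)=\sum_lh_l\,[y^{4l}]\,\phi_n(z+4y)$.
\end{lemma}
\begin{proof}
From $4C(x)S(x)=S(2x)$ we obtain $H(x)=C(x)H(2x)$ and
\[F(x)=S(x)H(2x)=S(x)C(2x)H(4x).\]
The first identity says that $h_l=\sum_{k=0}^l\binom{4l}{4k}16^kh_k$, and since $h_0=1$ the congruence follows by induction. Next, $S(x)=\frac14\sum_{k=0}^3(-1)^ke^{i^kx}$, while $C(2x)H(4x)$ is a series in $x^4$ and $\phi_n(iz)=-\phi_n(z)$. So by \eqref{e:rules},
\[c_n=\ev{e^xC(2x)H(4x)}{\phi_n}
=\frac14\sum_{k=0}^3\ev{e^{(1+2i^k)x}H(4x)}{\phi_n}=\frac14\sum_{k=0}^3J(1+2i^k).\qedhere\]
\end{proof}

We call $n$ \emph{exceptional} if $n\equiv2\pmod4$ and $n\ge6$.

\begin{theorem}\label{T:four}
Let $N=4$ and $n\ge2$. If $n$ is not exceptional then $\rho(c_n)=\floor{7n/2}-1$. If $n$ is exceptional then
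\[c_n\equiv2^{7n/2+2}\cdot\frac{n+2}4\pmod{2^{7n/2+3}}.\]
\end{theorem}
\begin{proof}
The numbers $f_j$ begin $1,-15,3105$, so $c_2=2^6\cdot49$. Let $n\ge3$.

First we show that the first term in \eqref{e:J} may be ignored. The polynomials $((3+4y)^4-1)/16$ and $((-1+4y)^4-1)/16$ have integer coefficients and are congruent modulo 2 to $1+y$ and $y$. So this term has valuation at least $4n-2$. That exceeds $\floor{7n/2}-1$, and it is at least $7n/2+3$ if $n\ge10$. For $n=6$, the polynomials $16^{-6}\phi_6(3+4y)$ and $16^{-6}\phi_6(-1+4y)$ are congruent modulo 4 to $(1+y)^6$ and $y^6$. Since $\binom60+\binom64=16$, both $J(3)$ and $J(-1)$ are divisible by $2^{26}$, and the term has valuation at least $24=7n/2+3$.

Now let $z=1+2i$ and $\eta=z^4-1=-8(1+3i)$, and set $\gamma=16z^3/\eta$ and $\delta=96z^2/\eta$. The valuations of $\eta$, $\gamma$, and $\delta$ are $\frac72$, $\frac12$, and $\frac32$. Over $\Z_2[i]$ we have
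\[\frac{\phi_n(z+4y)}{z^2\eta^n}\equiv(1+8y/z)(1+\gamma y+\delta y^2)^n\pmod{16}.\]
In each factor on the right the coefficient of $y^d$ has valuation at least $d/2$. So modulo 16 the coefficients of $y^8,y^{12},\dots$ vanish, and $8y/z$ contributes nothing to the coefficient of $y^4$. Thus $J(z)=z^2\eta^n\Lambda$, where
\begin{equation}\label{e:Lambda}
\Lambda\equiv1+\binom n4\gamma^4+n\binom{n-1}2\gamma^2\delta+\binom n2\delta^2\pmod{16}.
\end{equation}
In particular $\Lambda\equiv1\pmod4$.

If $n$ is odd then $\rho(J(z))=7n/2$ is not an integer, so the real and imaginary parts of $J(z)$ both have valuation $(7n-1)/2$. This proves the theorem for odd $n$.

If $n=2k$, then from $\eta^2=2^7i(3+4i)$ and $z^2(3+4i)=-25$ we obtain
\[J(z)=-25\cdot2^{7k}\,i^k(3+4i)^{k-1}\Lambda.\]
For even $k$ this gives $2^{-7k}J(z)\equiv\pm1\pmod4$, so $\rho(c_n)=7k-1$. For odd $k$ we use
\[\gamma^4=-\frac{4z^{12}}{(3+4i)^2}\equiv-4,\qquad
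\delta^2=\frac{72z^4}{i(3+4i)}\equiv8i\pmod{16}.\]
Since $\binom n2$ is odd and $n\binom{n-1}2$ is divisible by 4, \eqref{e:Lambda} becomes $\Lambda\equiv1-4\binom n4+8i\pmod{16}$. Also $(3+4i)^2\equiv1+8(1+i)\pmod{16}$. So the imaginary part of $(3+4i)^{k-1}\Lambda$ is congruent to $8(k+1)/2$ modulo 16. Therefore $\frac12\re J(z)\equiv2^{7k+2}(k+1)/2\pmod{2^{7k+3}}$, as required.
\end{proof}

\section{Kummer congruences modulo powers of 2}
\label{s:kummer}
We can now prove Gessel's conjecture. In the notation of \cite{gessel}, our $f_j$ is $f^{(m)}_j$.

\begin{theorem}\label{T:main}
Let $m=2^t$ and $N=2m$, where $t\ge1$, and let $\mu_{j,n,t}=\rho(\Delta^nf_j)$ for $j,n\ge0$. Then $\mu_{j,0,t}=0$, $\mu_{j,1,t}=4$, and
\[\mu_{j,n,t}=\floor{7n/2}-1\]
for $n\ge2$, unless $t=1$, $n\equiv2\pmod4$, and $n\ge6$. In that case there is a $2$-adic integer $\vartheta_n$ such that for all $j$,
\[\mu_{j,n,1}=7n/2+2+\rho(j+\vartheta_n).\]
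Moreover $\vartheta_n\equiv(n+2)/4\pmod2$.
\end{theorem}
\begin{proof}
Expanding $z^{Nj}=(1+(z^N-1))^j$ in $\Delta^nf_j=\ev F{z^{Nj}\phi_n}$ gives
\begin{equation}\label{e:newton}
\Delta^nf_j=\sum_{k\ge0}\binom jkc_{n+k}.
\end{equation}
By Theorems \ref{T:eight} and \ref{T:four}, $\rho(c_k)\ge\floor{7k/2}-1$ for all $k\ge2$. Outside the exceptional case, these theorems and \eqref{e:c01} show that $c_n$ has the stated valuation and that all later terms in \eqref{e:newton} have larger valuation.

In the exceptional case $\rho(c_{n+1})=7n/2+2$, so $\alpha=c_n/c_{n+1}$ is a 2-adic integer congruent to $(n+2)/4$ modulo 2. For $k\ge2$ we have $\rho(c_{n+k}/c_{n+1})\ge3(k-1)$, while $\rho(k!)\le k-1$. So by \eqref{e:newton},
\[\Delta^nf_j/c_{n+1}=\alpha+j+2g(j),\]
where $g$ is a power series over $\Z_2$ whose coefficients tend to 0. The map $y\mapsto-\alpha-2g(y)$ is a contraction of $\Z_2$. Let $-\vartheta_n$ be its fixed point. Then $\vartheta_n\equiv\alpha\pmod2$, and
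\[\alpha+j+2g(j)=(j+\vartheta_n)+2\bigl(g(j)-g(-\vartheta_n)\bigr)\]
has the same valuation as $j+\vartheta_n$.
\end{proof}

The approximations $118$, $7$, $2$, $13$, $32$, $27$ to $\vartheta_6,\vartheta_{10},\dots,\vartheta_{26}$ listed in \cite{gessel} have the parities that the theorem requires.

As in the case $N=2$, the congruence for $f_j$ yields one for the Euler numbers themselves. For $N=2$ the two parts of the next theorem are due to Frobenius \cite{frobenius} and Stern \cite{stern}. For $N=4$ the lower bound in (ii) was proved by Nishibuchi \cite[Proposition 1.2]{nish1}.

\begin{theorem}
Let $N\ge4$ be a power of $2$, and let $n$, $j$, and $k$ be nonnegative integers.
\begin{enumerate}
\item[(i)] $\rho\bigl(\Delta^ne^{(N)}_j\bigr)=\rho(2^nn!)$.
\item[(ii)] $\rho\bigl(e^{(N)}_j-e^{(N)}_k\bigr)=1+\rho(j-k)$ for $j\ne k$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{e:newton}, $f_j$ is the value at $u=2j$ of
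\[\sum_{l\ge0}\frac{c_l}{2^ll!}\,u(u-2)\cdots(u-2l+2).\]
The valuation of $c_l/(2^ll!)$ is positive for $l\ge1$ and tends to infinity, so this series lies in $1+2\Z_2[[u]]$. Similarly $\binom{Nj+m}m$ is the value at $u=2j$ of $\prod_{l=1}^m(1+mu/l)$, which is congruent to $1+u$ modulo 2. By \eqref{e:F}, $e^{(N)}_j=\sum_lg_l(2j)^l$, where $\sum_lg_lu^l\equiv1/(1+u)\pmod2$. Thus every $g_l$ is odd, and (ii) follows. So does (i), because the $n$th difference of $j^l$ is 0 for $l<n$, is $n!$ for $l=n$, and is always divisible by $n!$.
\end{proof}

\section{Kummer congruences for odd primes}
\label{s:odd}
Now let $p$ be odd, with $N=pq$, $m=(p-1)q$, and $P=C_q$ as in section \ref{s:umbral}. We write
\[\eps=\frac1{p-1},\qquad\theta=1+2\eps=\frac{p+1}{p-1},\qquad Z=\frac{x^q}{q!}.\]
Note that $Z^s/s!$ is a $p$-adic unit times $x^{qs}/(qs)!$. Let $\zeta\in\C_p$ be a primitive $N$th root of unity, let $\omega=\zeta^q$, and let $P_k=P(\zeta^kx)$. Then $\rho(\omega-1)=\eps$ and $pC_N=\sum_{k=0}^{p-1}P_k$. We begin with an analogue of Lemma \ref{L:Q}.

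\begin{lemma}\label{L:log}
The series $P^p$ and $P(x)P(-x)$ lie in $\Z_p[[pZ]]$. Consequently $\log P=\sum_{n\ge1}\lambda_nZ^n$, where $\lambda_1=1$ and $\rho(\lambda_n)\ge n-1$ whenever $p\nmid n$.
\end{lemma}
\begin{proof}[Proof for $q>1$]
Let $U=e^{-x}P=\sum_nU_nx^n/n!$, and write $n=n_1q/p+n_0$ with $0\le n_0<q/p$. If $n_1\ge1$, Lemma \ref{L:weisman} gives $\rho(U_n)\ge\floor{\eps(n_1-1)}\ge\rho(n_1!)$. If $n_1=0$ then $\rho(U_n)\ge\rho(n_1!)$ trivially. Hence
\[\rho(U_n/n!)\ge\eps\bigl(n_1+\sigma(n_0)-n\bigr)\ge-\eps n(1-p/q).\]
The series in which the coefficient of $x^n$ satisfies this last bound for every $n$ form a ring. It contains $U(x)$, $U(-x)$, and $e^{px}$, and therefore $P^p$ and $P(x)P(-x)$. A series in $Z$ with rational coefficients belongs to this ring if and only if it lies in $\Z_p[[pZ]]$. Finally, the logarithmic derivative of $P^p$ with respect to $pZ$ lies in $\Z_p[[pZ]]$, so $\rho(np\lambda_n)\ge n$.
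\end{proof}

The assertion about $P^p$ is made only for $q>1$, and we shall not use it again. For $q=1$ we have $P(x)P(-x)=1$ and $\log P=Z$, so the other two assertions hold for every $q$.

Let $\Gamma$ be the circle $\rho(Z)=-\eps$ in $\C_p$. Let $\cA$ be the ring of power series in $Z$ over $\C_p$ whose radius of convergence is greater than the radius of $\Gamma$. For $1\le i\le p-1$ define
\[u_i=\exp\biggl(\sum_{n\ge1}\lambda_n(\omega^n-1)^iZ^n\biggr).\]
Since $\omega^{kn}=\sum_i\binom ki(\omega^n-1)^i$, we have
\begin{equation}\label{e:Pk}
P_k=P\prod_{i\ge1}u_i^{\binom ki}\qquad(0\le k\le p-1).
\end{equation}
The terms of $\log u_i$ with $p\mid n$ vanish. On $\Gamma$ the others have valuation at least $(i-1)\eps+(n-1)(1-\eps)$, with equality for $n=1$. So $\log u_i$ lies in $\cA$ and has valuation $(i-1)\eps$ on $\Gamma$. The exponential series converges at arguments of valuation greater than $\eps$. Therefore $u_1^p$, $u_2^p$, and the $u_i$ with $i\ge3$ are units of $\cA$, and on $\Gamma$
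\begin{equation}\label{e:u}
\rho(u_1^p-1)=1,\qquad\rho(u_2^p-1)=1+\eps,\qquad\rho(u_i-1)=(i-1)\eps\quad(i\ge3).
\end{equation}
We treat $u_1$ and $u_2$ separately, by introducing the polynomial
\[\Sigma(X,Y)=\frac1p\sum_{k=0}^{p-1}X^kY^{\binom k2}\prod_{i\ge3}u_i^{\binom ki}\in\cA[X,Y].\]
By \eqref{e:Pk}, $C_N=P\,\Sigma(u_1,u_2)$.

\begin{lemma}\label{L:gauss}
Fix a point of $\Gamma$, and let $X$ and $Y$ be any $p$th roots of the values of $u_1^p$ and $u_2^p$ at that point. Then the value of $\Sigma(X,Y)$ there has valuation $-\frac12$.
\end{lemma}
\begin{proof}
Let $\delta_1=X-1$, $\delta_2=Y-1$, and $\delta_i=u_i-1$ for $i\ge3$. From \eqref{e:u} and the factorization $y^p-1=\prod_j(y-\omega^j)$ we find that $\rho(\delta_1)=1/p$ and $\rho(\delta_2)=\eps$. Thus $\rho(\delta_i)\ge i\eps/2$, with equality only for $i=2$. By the binomial theorem,
\[p\,\Sigma(X,Y)=\sum_{b_1,\dots,b_{p-1}\ge0}\ \prod_i\delta_i^{b_i}\ \sum_{k=0}^{p-1}\prod_i\binom{\binom ki}{b_i}.\]
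The last product is a polynomial in $k$ of degree $d=\sum_iib_i$. If $d\le p-1$, its coefficients are $p$-integral and its leading coefficient is a unit. So the sum on $k$, which is always an integer, is divisible by $p$ for $d<p-1$ and is a unit for $d=p-1$. It follows that the term with $b_2=(p-1)/2$ and all other $b_i$ zero has valuation $\frac12$, and that every other term has larger valuation.
\end{proof}

\begin{lemma}\label{L:odddecomp}
There are series $g_{jl}\in\cA$ such that
\[\frac{Z^{p-1}}{\Sigma(u_1,u_2)}=\sum_{j,l=0}^{p-1}g_{jl}\,u_1^ju_2^l.\]
\end{lemma}
\begin{proof}
For $a$ and $b$ modulo $p$, let $\Sigma_{ab}=\Sigma(\omega^au_1,\omega^bu_2)$, and let $W=\prod_{a,b}\Sigma_{ab}$. The product $\prod_{a,b}\Sigma(\omega^aX,\omega^bY)$ is a polynomial in $X^p$ and $Y^p$, so $W\in\cA$. By Lemma \ref{L:gauss}, $\rho(W)=-p^2/2$ at every point of $\Gamma$.

Next we examine the factors at $Z=0$. For $0\le a\le p-1$, the series $P\,\Sigma_{-a,0}=\frac1p\sum_k\omega^{-ak}P_k$ begins with $x^{qa}/(qa)!$, which is a unit times $Z^a$. For $b\not\equiv0$, the constant term of $\Sigma_{ab}$ is $\frac1p\sum_k\omega^{ak+b\binom k2}$. The sum is a quadratic Gauss sum, so this constant term has valuation $-\frac12$. Thus with $d=p(p-1)/2$, the series $W_0=W/Z^d$ lies in $\cA$ and $\rho(W_0(0))=-d$. At every point of $\Gamma$ we also have $\rho(W_0)=-p^2/2+d\eps=-d$.

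This forces $W_0$ to be a unit of $\cA$. Indeed, rescale $Z$ so that $\Gamma$ is the unit circle. By the maximum principle $W_0/W_0(0)$ has integral coefficients. Its reduction is a polynomial with constant term 1 and with no nonzero root in the algebraically closed residue field, so the reduction is 1. Hence $|W_0/W_0(0)-1|<1$ on the closed unit disc, and therefore on a slightly larger disc.

Now reduce the polynomial $Z^{p-1}W^{-1}\prod_{(a,b)\ne(0,0)}\Sigma(\omega^aX,\omega^bY)$ modulo $X^p-u_1^p$ and $Y^p-u_2^p$. We obtain $\sum_{j,l=0}^{p-1}g_{jl}X^jY^l$ with $g_{jl}\in Z^{-d}\cA$, and for all $a$ and $b$,
\[\frac{Z^{p-1}}{\Sigma_{ab}}=\sum_{j,l=0}^{p-1}\omega^{aj+bl}g_{jl}\,u_1^ju_2^l.\]
No $\Sigma_{ab}$ vanishes to order greater than $p-1$ at $Z=0$, so the left sides are power series. Each $g_{jl}u_1^ju_2^l$ is a linear combination of them. Hence $g_{jl}$ has no pole at 0, and it lies in $\cA$.
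\end{proof}

To show that our congruence is best possible we use the $p$-adic Mittag-Leffler theorem \cite[section 2.2]{fvdp}. Let $\Omega$ be the complement in the projective line over $\C_p$ of finitely many disjoint open discs whose radii are rational powers of $p$. A function is \emph{analytic} on $\Omega$ if it is a uniform limit of rational functions with no poles in $\Omega$. Such a function is determined by its expansion at $\infty$. If it vanishes at $\infty$, then it is uniquely a sum of functions that vanish at $\infty$, one analytic outside each of the discs.

\begin{theorem}\label{T:odd}
Let $N$ be a power of an odd prime $p$, and let $f_j$ be given by \eqref{e:F}. There is a constant $K$, depending only on $N$, such that
\[\rho\biggl(\sum_{k=0}^n\binom nkf_{j+k}\biggr)\ge\frac{p+1}{p-1}\,n-K\]
for all $n,j\ge0$, while for $j=0$ the left side is at most $\frac{p+1}{p-1}n+K$ for infinitely many $n$.
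\end{theorem}
\begin{proof}
Let $\cH$ be the ring of series $\sum_s\gamma_sZ^s/s!$ for which $\rho(\gamma_s)-2\eps s$ is bounded below. It contains $\cA$, since $\rho(s!)=\eps s-O(\log s)$. It also contains $u_2$: the coefficients of $\log u_2$ satisfy $\rho(\gamma_s)\ge s-1+2\eps\ge2\eps s$, and by the exponential formula the inequalities $\rho(\gamma_s)\ge2\eps s$ carry over to $u_2$.

By Lemma \ref{L:odddecomp}, $F$ is a linear combination over $\cH$ of the series $u_1^j/P$ with $0\le j\le p-1$. For $1\le k\le p-1$, \eqref{e:Pk} gives
\[\frac{u_1^{p-k}}P=\frac{u_1^p}{P_k}\prod_{i\ge2}u_i^{\binom ki}.\]
So $F$ is a linear combination over $\cH$ of the $1/P_k$. By Lemma \ref{L:log}, $1/P_k$ is $P(-\zeta^kx)$ times a unit of $\cA$. Therefore
\begin{equation}\label{e:Fodd}
F=\sum_{k=0}^{p-1}G_k\,P(-\zeta^kx),\qquad G_k\in\cH.
\end{equation}

The sum in the theorem is $\ev F\phi$, where $\phi=z^{Nj+m}(z^N+1)^n$. Let $\beta=2\eps/q$. For $1\le l\le N$ we have $\rho\binom Nl+l\beta\ge\theta$, as we see by considering the cases $q\nmid l$, $q\mid l<N$, and $l=N$. Since $(-\zeta^k)^N=-1$, it follows that the coefficient of $h^{qs}$ in $\phi(-\zeta^k+h)$ has valuation at least $\theta n-2\eps s$. The lower bound now follows from \eqref{e:taylor} and \eqref{e:Fodd}.

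For the second assertion, let $d_n=\sum_k\binom nkf_k$. Since $K$ may be increased, it is enough to show that $\rho(d_n)-\theta n$ does not tend to infinity. Suppose that it does, and consider the formal Laplace transform of $F$,
\[L(z)=\sum_{j=0}^\infty\frac{f_j}{z^{Nj+m+1}}=z^{q-1}\sum_{n=0}^\infty\frac{d_n}{(z^N+1)^{n+1}}.\]
The identity $C_NF=x^m/m!$ becomes
\begin{equation}\label{e:laplace}
\sum_{l=0}^{p-1}\ \sum_{\xi^q=1}L(z-\zeta^l\xi)=Nz^{-m-1}.
\end{equation}

Let $\pi=\zeta-1$, so that $\beta=2\rho(\pi)$, and let $D(b)$ be the disc $\rho(z-b)>\beta$. Two elements of $\Z_p[\zeta]$ determine the same disc if and only if they are congruent modulo $\pi^3$. In particular each of the $p$ discs $D(-\zeta^k)$ contains $q$ roots of $z^N+1$, and roots in different discs differ by an element of valuation $\beta/2$. So outside these discs,
\[\rho(z^N+1)\le q\beta+(p-1)q\beta/2=\theta.\]
By our supposition the second series for $L$ converges uniformly there. Thus $L=\sum_{k=0}^{p-1}L_k$, where $L_k$ is analytic outside $D(-\zeta^k)$ and vanishes at $\infty$.

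The function $L_k(z-\zeta^l\xi)$ is analytic outside $D(\zeta^l-\zeta^k)$, and
\[\zeta^l-\zeta^k\equiv(l-k)\pi+\tfrac12(l-k)(l+k-1)\pi^2\pmod{\pi^3}.\]
Since $p\pi\equiv0\pmod{\pi^3}$, this disc determines $l-k$ modulo $p$, and if $l\ne k$ it also determines $l+k$ modulo $p$. So the discs with $l\ne k$ are distinct from each other and from $D(0)$. The uniqueness in the Mittag-Leffler theorem, applied to \eqref{e:laplace}, now gives
\[\sum_{\xi^q=1}L_k(z-\zeta^l\xi)=0\qquad\text{for }l\ne k.\]
If $L_k$ were not zero, the leading term of this sum at $\infty$ would be $q$ times that of $L_k$. So every $L_k$ is zero, which contradicts $f_0=1$.
\end{proof}

For Lehmer's case $N=3$, where $\theta=2$, the numbers $f_j$ begin $1$, $-10$, $532$, $-83215$, and the valuations of $d_0,\dots,d_6$ are $0$, $2$, $3$, $6$, $9$, $11$, $11$. We do not know an exact formula for these valuations like that of Theorem \ref{T:main}.

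\end{document}
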